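\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newcommand{\uu}{\mathcal U}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\rk}{rk}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple expansions in a typical base]{The dimension of the set of numbers with $j$ expansions in a typical base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
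Let $\uu_q^j$ be the set of numbers with exactly $j$ expansions in base $q$ over the digits $\{0,\ldots,M\}$, and let $\uu_q=\uu_q^1$. Baker and Zou proved that $\dim_H\uu_q^j\le\max\{0,2\dim_H\uu_q-1\}$ for all $j\ge2$ and almost every $q\in(q_{KL},M+1)$. We show that for each $j\geq 2$,
$$\dim_H\uu_q^j=j\dim_H\uu_q-(j-1)$$
for almost every $q$ in a left neighbourhood of $M+1$. On the whole of $(q_{KL},M+1)$ we replace $2\dim_H\uu_q-1$ by a strictly smaller quantity for every $j\ge3$. We also prove that for almost every base only finitely many of the sets $\uu_q^j$ are non-empty, and no number has a countable infinity of expansions.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\ge1$ be an integer and $q\in(1,M+1]$. A \emph{$q$-expansion} of $x$ is a sequence $(c_i)\in\{0,\ldots,M\}^{\mathbb N}$ with
$$x=\pi_q((c_i)):=\sum_{i\ge1}c_iq^{-i}.$$
The subject goes back to R\'enyi \cite{R} and Parry \cite{P}. The numbers that have an expansion form the interval $I_q=[0,M/(q-1)]$. For $j\in\mathbb N\cup\{\aleph_0\}$ put
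$$\uu_q^j:=\{x\in I_q:\#\pi_q^{-1}(x)=j\}.$$
We write $\uu_q=\uu_q^1$, $U_q=\pi_q^{-1}(\uu_q)$ and $s(q)=\dim_H\uu_q$. The function $s$ is well understood \cite{GS,KKL,AK}. It is positive exactly when $q$ exceeds the Komornik--Loreti constant $q_{KL}$, the smallest base in which $1$ has a unique expansion.

Much less is known for $j\ge2$. When $M=1$ and $q$ is the Tribonacci number, Sidorov \cite{S} showed that $\dim_H\uu_q^j=s(q)$ for every finite $j$, and he suggested that for a typical base the dimension should drop with $j$. He also stated that $\uu_q^j\neq\emptyset$ for all $q$ close to $2$. Baker and Bender \cite{BB} report a mistake in the proof of this statement for $j\ge3$, and they prove $\dim_H\uu_q^j>0$ on very short intervals around large multinacci numbers. The best upper bound for typical bases is due to Baker and Zou \cite{BZ}: for Lebesgue almost every $q\in(q_{KL},M+1)$,
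\begin{equation}\label{eBZ}
\dim_H\uu_q^j\le\max\{0,2s(q)-1\}\quad\text{for all }j\in\{2,3,\ldots\}.
\end{equation}
Our main result gives the exact value near $M+1$.

\begin{theorem}\label{t1}
For each integer $j\ge2$ there is $q_j<M+1$ such that for Lebesgue almost every $q\in(q_j,M+1)$,
$$\dim_H\uu_q^j=j\dim_H\uu_q-(j-1).$$
\end{theorem}

Thus \eqref{eBZ} is attained for $j=2$, and each further expansion costs exactly $1-s(q)$. In general the equality does not extend to all bases at which its right hand side is positive, even for $j=2$; see Remark \ref{rem}.

The next two theorems hold on the whole parameter interval. Fix $\gamma=\gamma(M)>0$ such that for all $n$ and all $A\subset\{0,\ldots,M\}^n$,
\begin{equation}\label{energy}
\#\{(a_1,a_2,a_3,a_4)\in A^4:a_1+a_2=a_3+a_4\}\le(\#A)^{3-2\gamma}.
\end{equation}
Such a $\gamma$ exists by \cite{Shao}. For $M=1$ one can take $\gamma=\frac12\log_2\frac43=0.207\ldots$ by \cite[Theorem 7]{KT}.

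\begin{theorem}\label{t2}
Let $d_j(q):=\max\{js(q)-(j-1),\,(2-\gamma)s(q)-1\}$. For Lebesgue almost every $q\in(q_{KL},M+1)$ and every integer $j\ge2$ we have $\dim_H\uu_q^j\le d_j(q)$ if $d_j(q)\ge0$, and $\uu_q^j=\emptyset$ if $d_j(q)<0$.
\end{theorem}

For $j\ge3$ we always have $d_j(q)<2s(q)-1$. The first term in $d_j(q)$ is the larger one when $(j-2)(1-s(q))\le\gamma s(q)$. The second accounts for numbers whose expansions, viewed as power series, satisfy an affine relation with polynomial coefficients. We expect that it can be deleted, but we have not proved this. We can show, however, that $\uu_q^j$ is empty for large $j$.

\begin{theorem}\label{t3}
For Lebesgue almost every $q\in(q_{KL},M+1)$ there is $j_0(q)<\infty$ such that every $x\in I_q$ has either at most $j_0(q)$ expansions or a continuum of them.
\end{theorem}

\begin{corollary}
The set of $q\in(q_{KL},M+1)$ with $\uu_q^{\aleph_0}\ne\emptyset$ has Lebesgue measure zero. In particular it contains no interval.
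\end{corollary}

From \cite{BZ} we take a transversality lemma and the idea of slicing a set of pairs $(q,x)$. The new difficulty is that $j$ expansions impose $j-1$ equations while there is only one parameter to vary. We use Furstenberg's magnification method \cite{F} to pass to a stationary digit process, and we study this process by Hochman's entropy method \cite{H1,H2}. Jordan and Rapaport \cite{JR} extended Hochman's dimension formula on the line to ergodic measures, and Rapaport and Varj\'u \cite{RV} adapted his method to formal power series with independent digits. We need vector valued ergodic versions of both ideas. Related slicing theorems appear in \cite{CS}. The lower bound also uses Shmerkin's argument \cite{Shm} for absolute continuity.

Section \ref{s2} collects background material. Sections \ref{s3} and \ref{s4} contain the technical results on power series. Theorems \ref{t2} and \ref{t3} are proved in Section \ref{s5}, and Theorem \ref{t1} in Section \ref{s6}.

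\section{Preliminaries}\label{s2}

Throughout, $\lambda=1/q$ and $\sigma$ is the left shift. To a word or sequence $c$ we attach the series $c(z)=\sum c_nz^n$. For a set $E$ of sequences, $E_n$ is the set of their prefixes of length $n$. A \emph{subshift} is a closed set $\Omega$ of sequences over a finite alphabet with $\sigma\Omega\subset\Omega$. Its entropy is $h(\Omega)=\lim\frac1n\log\#\Omega_n$.

For the first lemma see \cite{DK,DKL} for (i), \cite{KKL,AK} for (ii), and \cite[Section 4]{BZ} for (iii). For the second see \cite[Sections 2 and 3]{BZ}.

\begin{lemma}\label{lbasic}
\begin{enumerate}[\upshape (i)]
\item Up to a null set, $(q_{KL},M+1)$ is a countable union of open intervals, called basic intervals, on each of which $U_q$ is constant.
\item We have $s(q)=h(\overline{U_q})/\log q$. The function $s$ is continuous, $0<s<1$ on $(q_{KL},M+1)$, and $s(M+1)=1$.
\item For fixed $q\in(q_{KL},M+1)$, an interval of length $\lambda^n$ contains $w(\lambda)$ for only $O(1)$ words $w\in(U_q)_n$.
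\end{enumerate}
\end{lemma}

\begin{lemma}\label{ltrans}
A series $g(z)=1+\sum_{i\ge1}b_iz^i$ with $b_i\in\{0,\pm1,\ldots,\pm M\}$ has at most one zero in $(0,1/q_{KL}]$, and this zero is simple. If $q>q_{KL}$ and $c\ne c'$ are $q$-expansions of the same number, then $c(z)-c'(z)=\pm z^mg(z)$ for such a $g$.
\end{lemma}

Call $\lambda\in(0,1)$ \emph{generic} if it is transcendental and has the following property. For all $k,K,N$ there is $C$ such that, for all large $n$, we have $|\det P(\lambda)|\ge e^{-Cn}$ whenever $P$ is a $k\times k$ matrix of integer polynomials of degree at most $n$, with coefficients bounded by $K$, and $\det P$ vanishes at $0$ to order at most $N$.

\begin{lemma}
Almost every $\lambda\in(0,1)$ is generic.
\end{lemma}

\begin{proof}
Write $\det P=z^o\Delta(z)$ with $|\Delta(0)|\ge1$ and $o\le N$. On each compact subset of the unit disc, $\Delta$ is bounded independently of $P$ and $n$. Fix a compact interval in $(0,1)$. By Jensen's formula and Harnack's inequality, on this interval $|\Delta(x)|\ge c\prod_l|x-z_l|$, where the product is over at most $m$ zeros of $\Delta$, and $c,m$ do not depend on $P$ or $n$. So $|\det P|<e^{-Cn}$ on a set of measure $O(e^{-Cn/m})$. There are $e^{O(n)}$ matrices, and the Borel--Cantelli lemma applies when $C$ is large.
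\end{proof}

Let $\cD_i$ be the partition of $\RR^d$ into dyadic cubes of side $2^{-i}$. A \emph{level $i$ component} of a probability measure is obtained by choosing a cube of $\cD_i$ with probability equal to its mass, conditioning on this cube, and rescaling it to the unit cube. We write $H$ for Shannon entropy and $I(\cdot\,;\cdot)$ for mutual information. The entropy dimension of a random vector $Y$ is $\dim_eY=\lim H(Y,\cD_n)/\log2^n$. In the next statement logarithms are to base $2$.

\begin{theorem}[{Hochman \cite[Theorem 2.8]{H2}}]\label{tH}
Given $\epsilon,R>0$ and a large integer $l$, there is $\delta>0$ such that the following holds for large $m$. Let $\eta,\xi$ be probability measures on $[-R,R]^d$ with $H(\xi*\eta,\cD_m)<H(\eta,\cD_m)+\delta m$. Then there are subspaces $V_0,\ldots,V_m$ of $\RR^d$ with the following property. If $i$ is uniform in $\{0,\ldots,m\}$ and $\xi',\eta'$ are level $i$ components of $\xi,\eta$, then with probability greater than $1-\epsilon$ the measure $\xi'$ gives mass at least $1-\epsilon$ to the $\epsilon$-neighbourhood of a translate of $V_i$, and
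$$H(\eta',\cD_l)\ge H(\pi_{V_i^\perp}\eta',\cD_l)+l(\dim V_i-\epsilon).$$
Here $\pi_{V_i^\perp}$ is the orthogonal projection onto $V_i^\perp$.
\end{theorem}

We also use three standard results.

\begin{theorem}\label{tstd}
\begin{enumerate}[\upshape (i)]
\item \textup{(Marstrand, see \cite{BP})} If $E\subset\RR^2$ and $\dim_HE<1$, then almost every vertical line misses $E$. If $\dim_HE\ge1$, then almost every vertical line meets $E$ in a set of dimension at most $\dim_HE-1$.
\item \textup{(Feng and Hu \cite[Theorem 2.8]{FH})} Let $Z_n$ be i.i.d.\ with finitely many values in $\RR^k$, and let $0<r<1$. The law of $Y=\sum_{n\ge1}Z_nr^n$ is exact dimensional, of dimension $(H(Z_1)-H(Z_1|Y))/\log(1/r)$.
\item \textup{(Erd\H os and Kahane, see \cite{Shm})} For almost every $r\in(0,1)$ the Fourier transform of the law of $\sum\pm r^n$, with independent fair signs, is $O(|\xi|^{-\epsilon})$ for some $\epsilon>0$.
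\end{enumerate}
\end{theorem}

\section{Properties of random power series}\label{s3}

Let $T$ be an invertible ergodic measure preserving map of a standard probability space. Let $X_n=X_0\circ T^n$ take values in a finite set $D\subset\ZZ^k$, and write $X_a^b=(X_a,\ldots,X_b)$. Let $\cG_n=T^{-n}\cG_0$ be an increasing sequence of $\sigma$-algebras such that $X_n$ is $\cG_n$-measurable.

Put $X(z)=\sum_{n\ge1}X_nz^n$, and let $X'(z)$ be a conditionally independent copy of $X(z)$ given $\cG_0$. Give the field $\FF=\QQ((z))$ the absolute value $|y|=\lambda^{\operatorname{ord}y}$. Let $\mathcal S\subset\FF^k$ be the support of the law of $X(z)-X'(z)$, and let $V$ be the $\FF$-linear span of $\mathcal S$. This section proves the following statement.

\begin{proposition}\label{prigid}
\begin{enumerate}[\upshape (i)]
\item $V$ is spanned by vectors in $\ZZ[z]^k$.
\item Suppose that $V=\FF^k$ and $\lambda$ is generic. If $L:\RR^k\to\RR^d$ is linear and onto, and $LX(\lambda)$ is $\cG_0$-measurable, then $\dim_eLX(\lambda)=d$.
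\end{enumerate}
\end{proposition}

We treat two cases together. In the \emph{real case}, $t=\lambda$, $L$ is a real $d\times k$ matrix, and $[y]_n$ is the cube of $\cD_{\lfloor n\log_2q\rfloor}$ containing $y$. In the \emph{formal case}, $t=z$, $L$ has entries in $\QQ[[z]]$, and $[y]_n=y\bmod z^{n+1}$. In both cases $H_n(\xi)$ is the entropy of $[\,\cdot\,]_n$ under the measure $\xi$, and
$$Y=LX(t),\qquad Y_n=L\sum_{i=1}^nX_it^i,\qquad\text{so that}\quad Y=Y_n+t^n\,Y\circ T^n.$$
Let $\cP_i$ be generated by the $X_l$ with $l\le i$. Let $\eta$ be the conditional law of $Y$ given $\cP_0$, which is a random measure, and put $\eta_i=\eta\circ T^i$. As for any stationary process with finitely many values,
\begin{equation}\label{einfo}
I(X_1^n;\cP_0)=o(n)\quad\text{and}\quad I(X_1^n;X_{n+1}^\infty)=o(n).
\end{equation}
Conditioning on $X_1^n$ gives $\EE H_{n+m}(\eta)\ge\EE H_n(\eta)+\EE H_m(\eta)-O(1)$. With \eqref{einfo}, this shows that the limits
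$$\alpha:=\lim\tfrac1n\EE H_n(\eta)=\lim\tfrac1nH([Y]_n)$$
exist and agree.

In Lemmas \ref{lgrow}--\ref{lclose} we assume in the real case that $Y$ is \emph{unsaturated}. This means that $\dim_e\pi Y>\dim_eY-1$ for every orthogonal projection $\pi$ of $\RR^d$ whose kernel is a line. No assumption is needed in the formal case.

\begin{lemma}\label{lgrow}
For each $\delta>0$ there is $c>0$ such that the following holds for large $m$. Let $\xi$ be a random finitely supported probability measure, coupled with $\eta$ in any way, on a fixed bounded subset of $\RR^d$ or on $z\QQ[[z]]^d$ respectively. If $\EE H_m(\xi)\ge\delta m$, then $\EE H_m(\xi*\eta)\ge(\alpha+c)m$.
\end{lemma}

\begin{proof}
\textbf{Case 1. The formal case.} We first show that for all $\epsilon,K>0$ there is $C\geq1$ such that finitely supported probability measures $\xi',\eta'$ on $\QQ^d$ with $H(\eta')\le K$ satisfy
\begin{equation}\label{edisc}
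H(\xi')\le\epsilon+CG,\qquad\text{where }G:=H(\xi'*\eta')-H(\eta').
\end{equation}
The measure $\eta'$ has an atom of mass at least $e^{-K}$. Since $\QQ^d$ is torsion free, distinct translates of $\eta'$ are at $\ell^1$-distance at least $2e^{-K}$. By Pinsker's inequality, a $\xi'$-random translate of $\eta'$ is at mean distance at most $\sqrt{2G}$ from $\xi'*\eta'$. Comparing two independent translates gives $\xi'=(1-p)\delta_y+p\xi''$ with $p\le e^K\sqrt{2G}$. Concavity of entropy gives $G\ge p(H(\xi'')-K)$. So $H(\xi')\le H(p,1-p)+pK+G$, and \eqref{edisc} follows.

Put $\Delta_i=H_i-H_{i-1}$. Fix $\xi$ and $\eta$, and sample a series from each, independently. Let $\xi',\eta'$ be the laws of their $i$-th coefficients given the earlier ones. Then $\Delta_i(\xi*\eta)$ is at least the mean of $H(\xi'*\eta')$, and in particular at least $\Delta_i(\xi)$ and $\Delta_i(\eta)$. If $\Delta_i(\eta)\le K/2$, then $H(\eta')\le K$ with probability at least $1/2$, independently of $\xi'$. Hence in all cases
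\begin{equation}\label{estep}
\Delta_i(\xi)\le\epsilon+2C\bigl(\Delta_i(\xi*\eta)-\Delta_i(\eta)\bigr)+\Delta_i(\eta)\mathbf 1_{\{\Delta_i(\eta)>K/2\}}.
\end{equation}
For $i\ge l$, conditioning on $X_1^{i-l}$ gives $\Delta_i(\eta)\ge\EE(\Delta_l(\eta_{i-l})|\cP_0)$. So $\EE\Delta_i(\eta)$ increases to $\alpha$, and $\Delta_i(\eta)$ is within $\alpha-\EE\Delta_l(\eta)$ in $L^1$ of a function bounded by $l\log\#D$. The variables $\Delta_i(\eta)$ are therefore uniformly integrable. Take $\epsilon=\delta/4$, and take $K$ such that the last term of \eqref{estep} has mean at most $\epsilon$ for all $i$. Summing over $i\le m$ gives $\EE H_m(\xi*\eta)-\EE H_m(\eta)\ge\delta m/4C$.

\textbf{Case 2. The real case.} After a change of units we may take logarithms to base $2$, let $H_m$ refer to $\cD_m$, and let $\alpha=\dim_eY$. For an orthogonal projection $\pi$, let $F_i(\pi)$ be the mean of $\frac1lH_l(\pi\eta')$ over the level $i$ components $\eta'$ of $\eta$. We claim that there is $\kappa>0$ such that for each $\epsilon>0$, all large $l$ and all $i$,
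\begin{equation}\label{ecomp}
\EE\bigl(\alpha-F_i(\mathrm{id})\bigr)^+\le\epsilon,\qquad\EE\sup_\pi\bigl(\alpha-1+\kappa-F_i(\pi)\bigr)^+\le\epsilon.
\end{equation}
The supremum is over projections whose kernel is a line.

Fix a projection $\pi_0$ and an integer $r$, and let $\phi$ be the entropy of $\pi_0\eta$ at scale $\lambda^r$. Split the scales between $2^{-i-l}$ and $2^{-i}$ into consecutive ranges $[\lambda^{p+r},\lambda^p]$, condition on $X_1^p$ in each range, and average over the $r$ ways of splitting. For all $\pi$ with $\|\pi-\pi_0\|\le\lambda^r$ this gives
$$lF_i(\pi)\ge\EE\Bigl(\frac1r\sum_{p:\,2^{-i-l}\le\lambda^p\le2^{-i}}\bigl(\phi\circ T^p-O(1)\bigr)\Bigm|\cP_0\Bigr)-O(r).$$
By the mean ergodic theorem, the right hand side divided by $l$ converges in $L^1$ as $l\to\infty$, uniformly in $i$. The limit is a constant, which tends to $\dim_e\pi_0Y$ as $r\to\infty$. Taking $\pi_0=\mathrm{id}$ gives the first part of \eqref{ecomp}. Unsaturation and compactness of the set of projections give the second.

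Put $\delta_1=\delta/4d$. Choose $\epsilon$ small, then $l\geq1/\epsilon$ large, then $c$ small, and suppose that the lemma fails for a large $m$. We always have $H_m(\xi)\le dm+O(1)$ and $H_m(\xi*\eta)\ge H_m(\eta)-O(1)$. By Markov's inequality there is an event of probability at least $\delta_1$ on which $H_m(\xi)\ge\delta m/2$ and Theorem \ref{tH} applies.

On this event at least $\delta_1m$ of the $V_i$ are non-zero. Indeed, with $l'=\lfloor\log(1/\epsilon)\rfloor$, the number $H_m(\xi)/m$ is the mean of $H_{l'}(\xi')/l'$ up to $o(1)$, and $H_{l'}(\xi')=O(1)$ when $\xi'$ has mass $1-\epsilon$ in an $\epsilon$-ball. When $V_i\ne0$, let $\pi_i$ be the projection along a line in $V_i$. Theorem \ref{tH} gives $F_i(\mathrm{id})\ge F_i(\pi_i)+1$ for these $i$, up to errors whose sum is $O(\epsilon m)$. Since $H_m(\eta)=\sum_{i\le m}F_i(\mathrm{id})+O(l)$, we obtain from \eqref{ecomp} that
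$$\EE H_m(\eta)\ge\bigl(\alpha+\delta_1^2\kappa-O(\epsilon)\bigr)m-O(l).$$
This contradicts the definition of $\alpha$.
\end{proof}

\begin{lemma}\label{lfine}
For each integer $R\ge2$ we have $H([Y_n]_{Rn}\,|\,[Y_n]_n)=o(n)$.
\end{lemma}

\begin{proof}
Suppose that this entropy is at least $3\delta Rn$ for infinitely many $n$. Fix a large $m$, and let $i$ be uniform in $\{n,n+m,n+2m,\ldots\}\cap[n,Rn)$. The constants in $O(1)$ below do not depend on $m$. Let $\mathcal C_i$ be generated by $[Y_n]_i$ and $X_{n+1}^i$. Let $\xi_i$ be the law of $t^{-i}Y_n$ given $\mathcal C_i$, translated so that Lemma \ref{lgrow} applies to it. Then
$$\EE H_m(\xi_i)\ge H([Y_n]_{i+m}\,|\,[Y_n]_i,X_{n+1}^\infty)-O(1).$$
By the chain rule and \eqref{einfo}, the average of this over $i$ is at least $\delta m$. So the average of $\EE H_m(\xi_i*\eta_i)$ is at least $(\alpha+c)m$.

Let $B=X_{i+1}^{i+m}$. As $i-n\to\infty$,
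$$I(B;\cP_i|\mathcal C_i)\le H(B|X_{n+1}^i)-H(B|\cP_i)\to0.$$
By Pinsker's inequality, the law of $(Y_n,B)$ given $\mathcal C_i$ is close, in mean total variation, to the product of the law of $Y_n$ given $\mathcal C_i$ and the law of $B$ given $\cP_i$. Let $u$ and $b$ be the contributions of $Y_n$ and $B$ to $t^{-i}Y$, rounded at scale $\lambda^m$. We have $H(u+b)=H(u)+H(b|u)-H(b|u+b)$. The last two terms are uniformly continuous in total variation, because $b$ takes at most $(\#D)^m$ values. Also $\mathcal C_i$ determines $[Y]_i$ up to $O(1)$ choices. Hence for large $i-n$,
$$H([Y]_{i+m}\,|\,[Y]_i)\ge H([Y]_{i+m}\,|\,\mathcal C_i)-O(1)\ge\EE H_m(\xi_i*\eta_i)-O(1),$$
and for the boundedly many other $i$ this holds with error $O(m)$. The average of the left hand side tends to $\alpha m$. Thus $cm\le O(1)$, which is false for large $m$.
\end{proof}

\begin{lemma}\label{lclose}
Suppose that $Y$ is $\cG_0$-measurable. Let $e\in\mathcal S$ and $N,R\in\mathbb N$. For all large $n$ there is $v\in\ZZ[z]^k$ of degree at most $n$, with coefficients in $D-D$, such that $v\equiv e\bmod z^{N+1}$ and $|Lv(t)|\le\lambda^{Rn}$.
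\end{lemma}

\begin{proof}
Since $e\in\mathcal S$, there are $b,b'\in D^N$ with $b(z)-b'(z)\equiv e\bmod z^{N+1}$ and
\begin{equation}\label{ebb}
\EE\bigl[\mathbb P(X_{i+1}^{i+N}=b\,|\,\cG_i)\,\mathbb P(X_{i+1}^{i+N}=b'\,|\,\cG_i)\bigr]>0.
\end{equation}
This number does not depend on $i$. Let $Z=[Y_n]_{(R+2)n}$. As $Y$ determines $[Y_n]_n$ up to $O(1)$ choices, Lemma \ref{lfine} gives $H(Z|\cG_0)=o(n)$. Since
$$I(Z;X_{i+1}^{i+N}|\cG_i)\le H(Z|\cG_i)-H(Z|\cG_{i+N}),$$
the left hand side is $o(1)$ for some $0\le i\le n-N$. By Pinsker's inequality, \eqref{ebb} remains true for this $i$ when we condition on $Z$ as well as on $\cG_i$. So there are two words in $D^n$ which give the same value of $Z$, agree in their first $i$ places, and continue with $b$ and $b'$ respectively. Let $v$ be their difference divided by $z^i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prigid}]
Let $e_1,\ldots,e_w\in\mathcal S$ be a basis of $V$.

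(i) We may assume $0<w<k$. Use the formal case with $\ker L=V$. Then $Y$ is $\cG_0$-measurable. Let $V_n$ be the span of the vectors $v\in\ZZ[z]^k$ of degree at most $n$ with $|Lv|\le\lambda^{(k+1)n}$. These vectors lie within $O(\lambda^{(k+1)n})$ of $V$. A minor of size $w+1$ formed from the generators of $V_n$ and $V_{n+1}$ has degree at most $k(n+1)$ and vanishes at $0$ to order at least $(k+1)n-O(1)$. So it is zero for large $n$, and $\dim(V_n+V_{n+1})\le w$. By Lemma \ref{lclose}, $V_n$ contains arbitrarily good approximations to $e_1,\ldots,e_w$ once $n$ is large. Hence $V_n$ eventually has dimension $w$ and is independent of $n$. Being closed, it equals $V$.

(ii) Suppose that the statement fails, and take a counterexample $L$ with $d$ minimal. Then $d\ge1$ and $Y$ is unsaturated. Let $N$ be the order of $\det(e_1,\ldots,e_k)$. For any $R$ and all large $n$, Lemma \ref{lclose} gives vectors $v_1,\ldots,v_k$ whose determinant has order $N$ at $0$ and is $O(\lambda^{Rn})$ at $\lambda$. This is impossible because $\lambda$ is generic.
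\end{proof}

\section{Properties of power series with a common zero}\label{s4}

Let $\mathcal A$ be a finite alphabet with a map $v:\mathcal A\to\ZZ^k$, where $k\ge1$. For a word or sequence $c$ over $\mathcal A$ put $f_c(z)=\sum v(c_n)z^n$. We call a sequence $c$ \emph{admissible} if the following hold.
\begin{enumerate}[\upshape (a)]
\item The first coordinate of $f_c$ is $\pm z^mg(z)$ with $g$ as in Lemma \ref{ltrans}.
\item $f_c(\lambda_c)=0$ for some generic $\lambda_c=1/q_c\in(0,1/q_{KL})$.
\item The coordinates of $f_c$ are linearly independent over $\QQ(z)$.
\end{enumerate}
By Lemma \ref{ltrans}, $\lambda_c$ is unique and is a simple zero of the first coordinate. So $\lambda_c$ depends continuously on $c$. By the mean value theorem, for admissible $c,c'$ near a given admissible sequence,
\begin{equation}\label{elip}
|\lambda_c-\lambda_{c'}|=O(\lambda_{c'}^n)\quad\text{if }c_1\cdots c_n=c_1'\cdots c_n'.
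\end{equation}

The \emph{type} of $c$ is the function that sends a non-zero $R\in\QQ(z)^k$ to the order of vanishing of $R\cdot f_c$ at $\lambda_c$. Since $\lambda_c$ is transcendental, the vectors of order at least $m$ form, with $0$, a subspace of $\QQ(z)^k$. A type is thus given by a flag and finitely many integers, so there are countably many types.

Let $\Omega\subset\mathcal A^{\mathbb N}$ be a subshift and $\varphi:\mathcal A\to\RR$. Write $\varphi(w)=\sum_i\varphi(w_i)$ and
\begin{gather*}
P(\varphi)=\lim\frac1n\log\sum_{w\in\Omega_n}e^{\varphi(w)},\qquad\bar\varphi=\lim\frac1n\max_{w\in\Omega_n}\varphi(w),\\
\fib(\lambda)=\limsup\frac1n\log\max_{y\in\RR^k}\#\{w\in\Omega_n:|f_w(\lambda)-y|\le\lambda^n\}.
\end{gather*}

\begin{proposition}\label{pcount}
Let $E$ be a set of admissible sequences of one type, with $\sigma^{n_0}E\subset\Omega$ for some $n_0$. Let $c^*\in E$ and $\lambda=1/q=\lambda_{c^*}$. If
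$$\tau>\max\{\fib(\lambda)+\bar\varphi,\ P(\varphi)-(k-1)\log q\},$$
then $c^*$ has a neighbourhood $U$ such that $\sum_{w\in(E\cap U)_n}e^{\varphi(w)}=O(e^{\tau n})$.
\end{proposition}

\begin{proof}
For a set $A$ of sequences and a word $w$, put $A^w=\{x:wx\in A\}$. Let $\mathcal K$ be the family of Hausdorff limits of non-empty sets $\overline{E^{w}}$, where the words $w$ begin with longer and longer prefixes of $c^*$. This family is compact and its members lie in $\Omega$. If $A\in\mathcal K$ and $A^w\neq\emptyset$, then $A^w\in\mathcal K$. Hence the numbers
$$Z_n=\max_{A\in\mathcal K}\sum_{w\in A_n}e^{\varphi(w)}$$
are submultiplicative. Let $\tau^*=\inf\frac1n\log Z_n$.

It suffices to prove $\tau^*<\tau$. Indeed, in that case fix $n$ with $Z_n\le e^{\tau n}$. If $w$ begins with a long enough prefix of $c^*$, then $E^w$ is empty or has the same prefixes of length $n$ as some $A\in\mathcal K$. Iterating gives the result.

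\textbf{Step 1. The sets in $\mathcal K$.} Let $\theta=f_{c^*}'(\lambda)\ne0$. Let $x,x'\in A\in\mathcal K$ and $e=f_x-f_{x'}$. We claim that $e(\lambda)=u\theta$ for some $u\in\RR$, and that $u=0$ if $R\cdot e\equiv0$ for some non-zero $R\in\ZZ[z]^k$.

Take $c=wy$ and $c'=wy'$ in $E$ with $c,c'\to c^*$, $n=|w|\to\infty$, $y\to x$ and $y'\to x'$. Then $f_c-f_{c'}=z^n\tilde e$, where $\tilde e\to e$ locally uniformly in the unit disc. Put $\delta=\lambda_{c'}-\lambda_c$. We have
$$\lambda_{c'}^n\tilde e(\lambda_{c'})=f_c(\lambda_{c'})=\delta(\theta+o(1)).$$
So $\delta\lambda_{c'}^{-n}$ converges to some $u$ with $e(\lambda)=u\theta$.

Let $m\geq1$ be the order that the type assigns to $R$, and let $\kappa=(R\cdot f_{c^*})^{(m)}(\lambda)\ne0$. At $\lambda_{c'}$, the derivatives of $R\cdot(f_c-f_{c'})$ of order less than $m$ equal those of $R\cdot f_c$. By Taylor's theorem at $\lambda_c$, they are $O(\delta^2)$ up to order $m-2$, and $\delta(\kappa+o(1))$ at order $m-1$. Leibniz's rule gives
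$$(R\cdot\tilde e)^{(m-1)}(\lambda_{c'})=\delta\lambda_{c'}^{-n}\bigl(\kappa+o(1)+O(n^m|\delta|)\bigr).$$
As $\delta$ is exponentially small, $(R\cdot e)^{(m-1)}(\lambda)=u\kappa$. This proves the claim.

\textbf{Step 2. An ergodic measure.} The map $T(A,x)=(A^{x_1},\sigma x)$ is continuous on the compact space $\{(A,x):x\in A\in\mathcal K\}$. For an invariant measure $\mu$ put
$$\psi(\mu)=\lim\tfrac1mH_\mu(x_1^m|A)=\inf\tfrac1mH_\mu(x_1^m|A).$$
The function $\mu\mapsto H_\mu(x_1^m|A)$ is concave. It is also upper semicontinuous, being an infimum over finite clopen partitions of $\mathcal K$. On a mixture of two measures it exceeds the corresponding average by at most $\log2$. So $\psi$ is affine and upper semicontinuous.

Take $A$ attaining $Z_n$, and a measure $\rho_n$ on $\{A\}\times A$ that gives $w\in A_n$ mass $e^{\varphi(w)}/Z_n$. Then $H_{\rho_n}(x_1^n)+\int\varphi(x_1^n)\,d\rho_n\ge n\tau^*$, and
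$$\sum_{i<n}H_{T^i\rho_n}(x_1^m|A)\ge\sum_{i<n}H_{\rho_n}(x_{i+1}^{i+m}|x_1^i)\ge mH_{\rho_n}(x_1^n)-O(m^2).$$
So any limit point $\mu$ of $\frac1n\sum_{i<n}T^i\rho_n$ satisfies
\begin{equation}\label{evar}
\psi(\mu)+\int\varphi(x_1)\,d\mu\ge\tau^*.
\end{equation}
The left hand side attains its maximum at an extreme point, so we may take $\mu$ ergodic.

Pass to the natural extension. Let $\cG_0$ be generated by the sets $A\circ T^i$ and the symbols $x_i$ with $i\le0$. Then $\cG_n$ is generated by $\cG_0$ and $x_1^n$. Martingale convergence gives $H(x_1|\cG_0)=\lim H(x_{m+1}|A,x_1^m)=\psi(\mu)$. Hence $H(x_1^n|\cG_0)=n\psi(\mu)$.

\textbf{Step 3. Conclusion.} Apply Proposition \ref{prigid} to $X_n=v(x_n)$. Given $\cG_0$, the sequence $x$ lies in the known set $A$.

If $V\ne\FF^k$, then by part (i) some non-zero $R\in\ZZ[z]^k$ annihilates $V$. By Step 1, $X(\lambda)$ is $\cG_0$-measurable, and so $\psi(\mu)\le\fib(\lambda)$. Now \eqref{evar} gives $\tau^*\le\fib(\lambda)+\bar\varphi$.

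If $V=\FF^k$, let $L:\RR^k\to\RR^{k-1}$ have kernel $\RR\theta$. By Step 1, $Y=LX(\lambda)$ is $\cG_0$-measurable, so $\dim_eY=k-1$ by part (ii). Therefore
$$n\psi(\mu)\le H(x_1^n\,|\,[Y]_n)=H(x_1^n)-(k-1)n\log q+o(n).$$
Now \eqref{evar} gives $\tau^*\le P(\varphi)-(k-1)\log q$.
\end{proof}

\begin{corollary}\label{cdim}
Let $J$ be an interval and $u:\mathcal A\to\RR$. Suppose that
$$\max\{\fib(1/q),\ h(\Omega)-(k-1)\log q\}\le\tau\log q\quad\text{for all }q\in J.$$
As $c$ ranges over the admissible sequences with $q_c\in J$ that have a shift in $\Omega$, the points $(q_c,\sum u(c_n)\lambda_c^n)$ form a set of Hausdorff dimension at most $\tau$.
\end{corollary}

\begin{proof}
Split these sequences into countably many sets $E$ as in Proposition \ref{pcount}, and take $\varphi=0$. Let $\epsilon>0$. By the proposition and \eqref{elip}, each $c\in E$ has a neighbourhood in $E$ whose image is covered, for every $n$, by $O(q_c^{(\tau+\epsilon)n})$ sets of diameter $O(q_c^{-(1-\epsilon)n})$. Countably many such neighbourhoods cover $E$.
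\end{proof}

\section{Proofs of Theorems \ref{t2} and \ref{t3}}\label{s5}

We work with generic bases in one basic interval. There $\Sigma=\overline{U_q}$ and $h=h(\Sigma)$ are constant, and $s=s(q)=h/\log q$. Call an expansion \emph{isolated} if one of its shifts lies in $U_q$. The isolated expansions of $x$ are the isolated points of the compact set $\pi_q^{-1}(x)$. The \emph{rank} of a family $c^0,\ldots,c^r$ of distinct expansions of $x$ is the dimension of the $\QQ(z)$-span of the series $c^i(z)-c^0(z)$. The family is \emph{independent} if its rank is $r$, and \emph{dependent} otherwise.

We say that a tuple $(a^i)$ of sequences \emph{obeys} a tuple $(A_i)$ of integer polynomials if the coefficient of $z^n$ in $\sum A_i(z)a^i(z)$ is zero for all $n>\max\deg A_i$. This condition defines a subshift. For the prefixes $(w^i)$ of length $n$ of its elements, $\sum A_iw^i$ takes only $O(1)$ values. In particular, if $A_i\ne0$, then the other words leave $O(1)$ choices for $w^i$.

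\begin{proposition}\label{prank}
The following hold for almost every $q\in(q_{KL},M+1)$, where a negative bound means that the set is empty.
\begin{enumerate}[\upshape (i)]
\item For each $k\ge1$, the set of numbers with $k+1$ independent isolated expansions has dimension at most $(k+1)s-k$.
\item The set of numbers with a dependent family of isolated expansions has dimension at most $(2-\gamma)s-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Omega=\Sigma^{k+1}$, $v(a^0,\ldots,a^k)=(a^i-a^0)_{i=1}^k$ and $u=a^0$. An independent family of $k+1$ isolated expansions is an admissible sequence with a shift in $\Omega$. If $f_w(\lambda)$ is known to within $\lambda^n$, then by Lemma \ref{lbasic}(iii) the word $w^0$ leaves $O(1)$ choices for $w^1,\ldots,w^k$. So $\fib\le h$. By Corollary \ref{cdim}, the relevant pairs $(q,x)$ with $q\in J$ form a set of dimension at most
$$\sup_{q\in J}\max\{s,(k+1)s-(k-1)\}.$$
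Apply Theorem \ref{tstd}(i) for all $J$ with rational endpoints, and recall that $s$ is continuous and $s<1$.

(ii) Take a minimal dependent family $c^0,\ldots,c^{k+1}$. Then $k\ge1$, the family $c^0,\ldots,c^k$ is independent, and $\sum A_ic^i=0$ for some integer polynomials $A_i$, none of which is zero. There are countably many choices of $(A_i)$, so we fix one. Let $\Omega\subset\Sigma^{k+2}$ consist of the tuples that obey it, and define $v,u$ from the first $k+1$ coordinates as before. Again $\fib\le h$.

Let $F(\xi)=\sum_{w\in\Sigma_n}e^{2\pi iw\cdot\xi}$ on $\mathbb T^n$. Multiplication by $A_i$ is injective, so the dual homomorphism of tori is onto and preserves Haar measure. By Fourier inversion, H\"older's inequality and \eqref{energy}, the number of tuples in $\Sigma_n^{k+2}$ with a given value of $\sum A_iw^i$ is at most
$$\|F\|_{k+2}^{k+2}\le\|F\|_\infty^{k-1}\|F\|_2\|F\|_4^2\le(\#\Sigma_n)^{k+1-\gamma}.$$
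So $h(\Omega)\le(k+1-\gamma)h$. Since $(k+1-\gamma)s-(k-1)\le(2-\gamma)s$, we conclude as in (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The $j$ expansions of a point of $\uu_q^j$ are all isolated. Use Proposition \ref{prank}(i) with $k=j-1$ if they are independent, and Proposition \ref{prank}(ii) if they are not.
\end{proof}

Proposition \ref{prank}(i) bounds the rank of a family of isolated expansions. The next lemma will bound its size in terms of its rank.

\begin{lemma}\label{lsplit}
For each $\beta>h$ there is $C=C(\Sigma,\beta)$ with the following property. Let $g_0=0$, and let $g_1,\ldots,g_r\in\ZZ[[z]]$ span a space of dimension $k\ge1$ over $\QQ(z)$. Fix finitely many integer generators for the module of $\QQ[z]$-linear relations between $g_1,\ldots,g_r$. Let $\Omega$ consist of the tuples $(a^i-a^0)_{i=1}^r$, with $a^0,\ldots,a^r\in\Sigma$, that obey these generators. If $h(\Omega)>k\beta$, then $g_0,\ldots,g_r$ can be divided into at most $C$ classes, in each of which the differences span a space of dimension less than $k$.
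\end{lemma}

\begin{proof}
Take a two-sided stationary process $(d^1_n,\ldots,d^r_n)_{n\in\ZZ}$ on $\Omega$ with entropy greater than $k\beta$. Let $\cM$ be the $\QQ[z,z^{-1}]$-module generated by the $g_i$. The rule $z^ng_i\mapsto d^i_{-n}$ extends to a linear map from $\cM$ to random variables. Each submodule $\cN$ thus generates a factor, whose entropy we denote by $h(\cN)$.

Choose $\cN$ maximal subject to $h(\cN)\le\beta\rk\cN$. Then $\cN\ne\cM$. If $Ag\in\cN$ for a non-zero polynomial $A$, then the process attached to $g$ is determined by the factor $\cN$ and finitely many initial values. Adjoining $g$ then changes neither entropy nor rank, so $g\in\cN$. Thus $\cM/\cN$ is torsion free, and $\rk\cN<k$.

For a finite dimensional $\QQ$-subspace $U$ of $\cM/\cN$, let $H(U)$ be the joint entropy of the corresponding random variables, conditioned on the factor $\cN$. We claim that
\begin{equation}\label{eatom}
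\Phi(U):=H(U)-\beta\dim U\ge0.
\end{equation}
We argue in the manner of Hamidoune's method of atoms \cite{Ha}. Let $U$ be a counterexample of least dimension, and put $U_n=U+zU+\cdots+z^{n-1}U$. There is no torsion, so $z^nU\not\subset U_n$, and hence $\Phi(U_n\cap z^nU)\ge0$. By submodularity and stationarity,
$$\Phi(U_{n+1})\le\Phi(U_n)+\Phi(z^nU)-\Phi(U_n\cap z^nU)\le\Phi(U_n)+\Phi(U).$$
If $\cN'/\cN$ is the module generated by $U$, it follows that
$$h(\cN')-h(\cN)-\beta(\rk\cN'-\rk\cN)=\lim\Phi(U_n)/n<0.$$
This contradicts the maximality of $\cN$, and proves \eqref{eatom}.

Fix $N$ with $\log\#\Sigma_N<\beta N$. Let $I\subset\{1,\ldots,r\}$ be maximal such that the elements $z^ng_l$, with $l\in I$ and $0\le n<N$, are linearly independent over $\QQ$ in $\cM/\cN$. By \eqref{eatom},
$$\beta N\,\#I\le(\#I+1)\log\#\Sigma_N.$$
So $\#I$ is bounded in terms of $\Sigma$ and $\beta$.

For $i\in\{1,\ldots,r\}\setminus I$, let $W_i\subset\QQ^{N(\#I+1)}$ be the space of linear relations in $\cM/\cN$ between these elements and $g_i,zg_i,\ldots,z^{N-1}g_i$. By \eqref{eatom}, an element vanishes in $\cM/\cN$ exactly when its random variable is measurable with respect to the factor $\cN$. So $W_i$ is the orthogonal complement of the possible differences of two copies of the corresponding random vector, taken conditionally independent over this factor. These differences are integer vectors with entries in $[-2M,2M]$. Hence there are boundedly many possibilities for $W_i$.

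By maximality of $I$, the space $W_i$ contains a relation $Ag_i=\sum_{l\in I}B_lg_l$ with $A\ne0$. If $W_i=W_{i'}$, then $A(g_i-g_{i'})\in\cN$, and so $g_i-g_{i'}\in\cN$. Group the indices according to $W_i$, and let each index in $I\cup\{0\}$ form its own class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Let $J$ be a compact subinterval of a basic interval, and choose $\beta$ with $h<\beta<\log\min J$. A family $c^0,\ldots,c^r$ of distinct isolated expansions, of rank $k\ge1$, gives series $g_i=c^i-c^0$ and a subshift $\Omega$ as in Lemma \ref{lsplit}. Only countably many subshifts arise. Order the family so that $c^0,\ldots,c^k$ are independent, and let $v$ pick out the first $k$ coordinates. The sequence $(c^i-c^0)_{i=1}^r$ is admissible and has a shift in $\Omega$. As before $\fib\le h$, because the relations leave $O(1)$ choices for the last $r-k$ words.

If $h(\Omega)\le k\beta$, then by Corollary \ref{cdim} with $u=0$ the bases in $J$ at which $\Omega$ arises form a set of dimension less than $1$. So for almost every $q\in J$, Lemma \ref{lsplit} applies to every such family. A family of rank $0$ has one member. By induction, a family of rank $k$ has at most $C^k$ members. Proposition \ref{prank}(i) gives $k\le s/(1-s)$. Hence no number has more than $j_0=C^{s/(1-s)}$ isolated expansions.

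The compact set $\pi_q^{-1}(x)$ is countable or has the cardinality of the continuum. In the first case its isolated points are dense in it, so it has at most $j_0$ elements.
\end{proof}

\begin{remark}\label{rem}
Let $M=20$ and $q\in(13,14)$. By the lexicographic description of $U_q$ (see \cite{KKL}), all sequences over $\{8,\ldots,12\}$ lie in $U_q$, and every element of $U_q$ other than $0^\infty$ and $M^\infty$ eventually has digits in $\{7,\ldots,13\}$. The first fact gives $s\geq\log5/\log14>1/2$. By the second, the difference of two isolated expansions eventually has digits in one of finitely many sets of size at most $13$. Since $q>13$, \eqref{elip} shows that $\uu_q^2=\emptyset$ for almost every $q\in(13,14)$, although $2s-1>0$.
\end{remark}

\section{Proof of Theorem \ref{t1}}\label{s6}

Fix $j\ge2$ and put $b=M+1$. The phrase ``$q$ near $b$'' refers to a left neighbourhood of $b$ that depends only on $j$ and $M$. Theorem \ref{t2} gives the upper bound for $q$ near $b$. For the lower bound we first count the ways in which translates of an interval can avoid branching together, when the translations are typical. We then use Proposition \ref{pcount} to show that the translations arising from actual expansions are typical most of the time.

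Let $\omega=M/(q-1)-1$, so that $I_q=[0,1+\omega]$ and $\omega\to0$ as $q\to b$. The first digit $c_1$ of $y\in I_q$ is unique unless $y$ lies in the switch region
$$S_q=\bigcup_{i=1}^M\Bigl[\frac iq,\frac{i+\omega}q\Bigr].$$
Off $S_q$ put $T_qy=qy-c_1$. On each component of $S_q$ there are two first digits, and the remainders fill $[0,\omega]$ and $[1,1+\omega]$.

Call $y$ \emph{$n$-clear} if all its expansions have the same prefix of length $n$. A set is $n$-clear if all its points are. The $n$-clear points with a given prefix form an interval, on which $T_q^n$ is affine. This interval is defined by finitely many inequalities that depend continuously on $q$, and it tends to the corresponding $b$-adic interval as $q\to b$.

Let $0\le k<j$. A \emph{position} is a pair $(I,\zeta)$, where $I$ is a closed interval, $\zeta\in\RR^k$, and $I+\zeta_i\subset I_q$ for $0\le i\le k$. Here $\zeta_0=0$. An \emph{$n$-move} is a closed interval $I'\subset I$ such that every $I'+\zeta_i$ is $n$-clear. Its \emph{size} is $q^n|I'|$. It leads to the position formed by the intervals $T_q^n(I'+\zeta_i)$.

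Fix $m$ with $b^m>8j+4$ and $b^{\gamma m/3}>2$, and then fix $\ell>0$ with $6\ell b^{m+1}<1$. Let $K_n(I,\zeta)$ be the largest number of non-overlapping $n$-moves of size $3\ell$.

\begin{lemma}\label{lmove}
There is $n_1$ such that the following hold for $q$ near $b$.
\begin{enumerate}[\upshape (i)]
\item In a subinterval of $I_q$ of length at most $3\ell$, the points that are not $m$-clear form an interval, possibly empty, of length at most $\omega$.
\item A position with $4j\omega\le|I|\le3\ell$ has an $m$-move of size $2|I|$. It also has at least $q^m/2$ non-overlapping $m$-moves of size $|I|$.
\item A position with $|I|\ge\ell/4$ has $K_n(I,\zeta)\ge q^{(1-\gamma/2)n}$ for all $n\ge n_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If an image of the interval meets $S_q$ before time $m$, then the first such image meets only one component. From then until time $m$, the remaining pieces stay within $q^m(\omega+3\ell)<1/q$ of the endpoints of $I_q$. So they avoid $S_q$.

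(ii) By (i) we must avoid at most $j$ intervals of length $\omega$. What remains contains an interval of length at least $3|I|/(4j+4)>2\lambda^m|I|$. Among $\lfloor q^m\rfloor$ consecutive intervals of length $\lambda^m|I|$, at most $2j+q^m/4$ are spoiled.

(iii) Take $0\le r<m$ with $r\equiv n\pmod m$. An $m$-move of size $\ell/4$ is an $r$-move of size at least $\ell\lambda^m/4\ge4j\omega$. By (ii), boundedly many further $m$-moves bring the size to $3\ell$. After that, every $m$ steps multiply the number of moves by at least $q^m/2\ge q^{(1-\gamma/3)m}$.
\end{proof}

\begin{lemma}\label{ltypical}
The following holds for almost every $q$ near $b$. Let $1\le k<j$, and let $G$ be an interval of length $\ell/4$. For Lebesgue almost every $\zeta\in\RR^k$ such that $(G,\zeta)$ is a position,
$$\liminf_{n\to\infty}\frac{\log K_n(G,\zeta)}{n\log q}\ge t:=(k+1)s-k.$$
\end{lemma}

\begin{proof}
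We assume that $\lambda$ is generic and that Theorem \ref{tstd}(iii) applies to all powers of $\lambda$. Fix a small $\delta>0$.

\textbf{Step 1. Words that concatenate freely.} Let $B=[b^{-4},1-b^{-4}]$. By comparison with base $b$, there is $p$ such that for $q$ near $b$,
\begin{equation}\label{ereturn}
\begin{gathered}\text{each subinterval of $I_q$ of length $\ell/4$ contains}\\ \text{a $p$-clear interval that $T_q^p$ maps onto $B$.}\end{gathered}
\end{equation}
Call a word $w$ of length $n$ a \emph{return word} if $w(\lambda)+\lambda^nB$ is an $n$-clear subset of $B$. Concatenations of return words are return words.

Let $Z_n$ count the maximal $nm$-clear subintervals of $B$, and let $Z_n'$ count those longer than $3\ell\lambda^{nm}$. The orbit of every point of $\uu_q$, other than the endpoints of $I_q$, enters $B$. So $\dim_H(\uu_q\cap B)=s$, and $Z_n\ge q^{(s-o(1))nm}$. By Lemma \ref{lmove}(i), a short interval contains at most two intervals of the next generation. Sorting intervals by their last long ancestor gives $Z_n\le b^m\sum_{i\le n}2^{n-i}Z_i'$. As $q^{sm}>2$, we have $Z_n'\ge q^{(s-\delta/2)nm}$ infinitely often. By \eqref{ereturn}, each long interval yields a return word of length $nm+p$.

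We can therefore fix a set $W$ of return words of a common length $N-p$, with $\#W\ge q^{(s-\delta)N}$. By \eqref{ereturn} we can also fix two distinct return words $u_0,u_1$ of length $p$ with $u_i(\lambda)+\lambda^pB\subset[1/3,2/3]$. Let $a^0,\ldots,a^k$ be independent random sequences of the form $uwuw\cdots$, where the factors are chosen independently and uniformly from $\{u_0,u_1\}$ and $W$. These sequences lie in $U_q$. The law $\nu$ of $(a^i(\lambda)-a^0(\lambda))_{i=1}^k$ is a convolution $\nu_u*\nu_w$, according to the two kinds of factor.

\textbf{Step 2. The measure $\nu$ is absolutely continuous.} Let $w^0,\ldots,w^k$ be independent and uniform in $W$. Entropy is at least minus the logarithm of the collision probability, so \eqref{energy} gives $H(w^1-w^0)\ge(1+2\gamma)\log\#W$. Hence, for $q$ near $b$ and $\delta$ small,
$$H\bigl((w^i-w^0)_{i=1}^k\bigr)\ge(k+2\gamma)\log\#W>kN\log q.$$
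By Theorem \ref{tstd}(ii), the digits of a $\nu_w$-random point are not determined by the point.

Take the digit process that defines $\nu_w$, with zeros in the places of the factors $u$. Extend it to $\ZZ$ and shift it by a uniform phase modulo $N$. This gives an ergodic process $(X_n)$. Let $\cG_0$ be generated by the phase, $\cP_0$ and $X(\lambda)$. We have just seen that the space $V$ of Section \ref{s3} is non-zero. It is invariant under the permutations of $a^0,\ldots,a^k$, which act irreducibly on $\FF^k\cong\FF^{k+1}/\FF(1,\ldots,1)$. So $V=\FF^k$, and $\dim_eX(\lambda)=k$ by Proposition \ref{prigid}(ii). The law of $X(\lambda)$ is a finite mixture of homothetic copies of $\nu_w$. Thus $\nu_w$ has exact dimension $k$.

By Theorem \ref{tstd}(iii), $|\hat\nu_u(\xi)|=O(|\xi|^{-\epsilon})$ for some small $\epsilon>0$. The measure $\nu_w$ is a countable sum of measures $\nu'$ of finite $(k-2\epsilon)$-energy, that is, with $\int|\hat\nu'|^2|\xi|^{-2\epsilon}d\xi<\infty$. Each $\nu_u*\nu'$ then has an $L^2$ density, so $\nu$ is absolutely continuous. This is the argument of \cite{Shm}.

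\textbf{Step 3. Counting moves.} Let $\Gamma$ be the set of $\zeta$ with $\liminf_{r\to0}r^{-k}\nu(B(\zeta,r))>0$. It is bounded and has positive Lebesgue measure. Let $\zeta\in\Gamma$ and let $n$ be a large multiple of $N$. Each tuple of prefixes of length $n$ has probability at most $q^{-(k+1)(s-\delta)n}$. So there are at least $cq^{(t-j\delta)n}$ tuples $(a^i)$, with distinct tuples of prefixes, such that
$$|a^i(\lambda)-a^0(\lambda)-\zeta_i|\le\lambda^n/8\quad\text{for all }i.$$
By Lemma \ref{lbasic}(iii), each prefix of $a^0$ occurs in $O(1)$ of them. By the choice of $u_0$ and $u_1$, the $\lambda^n/4$-neighbourhood of $a^i(\lambda)$ is an $n$-clear subset of $B$. Centring at the points $a^0(\lambda)$, we obtain $c'q^{(t-j\delta)n}$ disjoint intervals $I'$ of length $3\ell\lambda^n$ for which every $I'+\zeta_i$ is an $n$-clear subset of $B$.

Now let $\zeta$ be an interior point of the set of vectors for which $(G,\zeta)$ is a position. By Lemma \ref{lmove}(iii) and \eqref{ereturn}, for each large $n$ there are $n$-clear intervals $y_i+\lambda^nB\subset G+\zeta_i$ that $T_q^n$ maps onto $B$, with $y_i-y_0=\zeta_i+O(\lambda^n)$. At every point of the set $(y_i-y_0)_{i=1}^k+\lambda^n\Gamma$, the lower limit in the lemma is at least $t-j\delta$. Here Lemma \ref{lmove}(iii) lets us pass from an arithmetic progression of times to all times. These sets fill a fixed proportion of arbitrarily small balls about $\zeta$. By the Lebesgue density theorem, the lower limit is at least $t-j\delta$ almost everywhere. Let $\delta\to0$.
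\end{proof}

We now construct numbers with exactly $k+1$ expansions. Let $O_k$ be the set of $q$ near $b$ for which there are $n_0$ and an interval longer than $\ell\lambda^{n_0}$ whose points all have the same $k+1$ prefixes of length $n_0$, and no others. This set is open. For $q\in O_k$, the $k+1$ remainders of a subinterval form a \emph{starting position} with $|I|=\ell$.

Fix $1\le k<j$, $q_*\in O_k$ and a large $N\ge n_1$. Divide $\RR$ into intervals $G$ of length $\ell/4$, and divide $\RR^k$ into cubes $Q$ of side $\ell q_*^{-N}/2$. A \emph{cell} is a pair $(G,Q)$ such that $(G,\zeta)$ is a position in base $q_*$ for all $\zeta\in Q$. There are $O(q_*^{kN})$ cells. For each cell choose $\zeta^*\in Q$ maximising $K_N(G,\zeta^*)$ in base $q_*$, and fix a \emph{list} of that many non-overlapping $N$-moves of size $3\ell$.

Let $J$ be a small open interval about $q_*$, and let $q\in J$. A position $(I,\zeta)$ in base $q$ with $|I|=\ell$ belongs to the cell for which $G$ contains the midpoint of $I$ and $Q$ contains $\zeta$. For each move in the list of this cell, take the concentric interval of length $\ell\lambda^N$. If $J$ is small enough, these intervals are disjoint $N$-moves for $(I,\zeta)$ in base $q$, and they produce the same digits as the listed moves.

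From the starting position, repeatedly make one of these moves uniformly at random. The resulting nested intervals shrink to a random point $x\in\uu_q^{k+1}$.

\begin{lemma}\label{lfreq}
There is $C_0=C_0(j,M)$ with the following property. Let $0<\epsilon<1$, let $N$ be large and $J$ small, and declare at most $\epsilon q_*^{kN}$ cells to be bad. For almost every $q\in J$, almost surely, the upper frequency of visits to bad cells is at most $C_0/\log(1/\epsilon)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lmove}(iii), each list has at least $q_*^{(1-\gamma/2)N}$ entries. So the law of $x$ vanishes on sets of dimension at most $1-\gamma$. By Proposition \ref{prank}(ii), for almost every $q\in J$ the $k+1$ expansions of $x$ are almost surely independent.

Let $\Lambda$ be a common multiple of the lengths of the lists. Make each random choice by means of an independent uniform label in $\{1,\ldots,\Lambda\}$. A cell and a label determine a block of $N$ tuples of digits. Mark the first symbol of this block with the cell and the label. Let $\Omega$ be the subshift generated by all concatenations of marked blocks, and let $v$ take differences of digits as in Section \ref{s5}. The marked tuple of expansions of $x$ is almost surely admissible, and its $n_0$-th shift lies in $\Omega$.

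Let $\varphi=\log(1/\epsilon)$ on symbols marked with a bad cell, and $\varphi=0$ on all others. With $C$ depending only on $j$ and $M$,
$$NP(\varphi)\le\log(C\Lambda q_*^{kN}),\qquad N\fib(\lambda)\le\log(C\Lambda),\qquad N\bar\varphi\le\log(1/\epsilon)\le N\log q_*.$$
For the middle bound, note that a block $w$ with cell $(G,Q)$ has $f_w(\lambda)$ within $O(\lambda^N)$ of $Q$. So the value of the whole series and the earlier blocks leave $O(1)$ choices for the next cell.

We may assume $1/2\le(q/q_*)^{kN}\le2$ on $J$. Proposition \ref{pcount} then applies with $N\tau=\log(C_1\Lambda q_*^N)$, where $C_1=C_1(j,M)$. It covers our admissible sequences by countably many sets $E\cap U$. Within one of these, by \eqref{elip}, the bases and labels that produce a given prefix with $n$ blocks have product measure $O((2q_*^{-N}/\Lambda)^n)$. So those that produce at least $\rho n$ bad cells in the first $n$ moves have measure $O((2C_1\epsilon^\rho)^n)$. The Borel--Cantelli lemma gives the result with $C_0=\log(2C_1)$.
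\end{proof}

\begin{lemma}\label{lstart}
Almost every $q$ near $b$ belongs to $O_{j-1}$.
\end{lemma}

\begin{proof}
Fix $p$ with $b^{-p}<\ell/4$, and fix $P$ with $b^{P-p}>4j$. Fix $\epsilon$ with $\log(1/\epsilon)>C_0$. Call a cell bad if its cube contains a vector with some coordinate within $\rho$ of $b^{-P}\ZZ$. Choose $\rho=\rho(j,M)>0$ so small that at most $\epsilon q_*^{kN}$ cells are bad when $N$ is large.

For $q$ near $b$ we have the following three facts, by comparison with base $b$. First, every subinterval of $I_q$ of length $\ell$ contains, for some $p'<p$, a $p'$-clear interval $I'$ that $T_q^{p'}$ maps onto a component of $S_q$, and $I'$ lies within $\rho/2$ of $b^{-P}\ZZ$. Second, all points of $I_q$ at distance at least $\rho/2$ from $b^{-P}\ZZ$ are $P$-clear. Third, $[0,\omega]$ and $[1,1+\omega]$ are $P$-clear.

Let $k\le j-2$, and suppose that the construction reaches a position $(I,\zeta)$ whose cell is not bad. Take $I'\subset I$ as above. The intervals $I'+\zeta_i$ with $i\ge1$ are $P$-clear, while all points of $I'$ have the same two prefixes of length $P$. After $P$ steps we thus have a position with $k+2$ intervals, of length at least $q^{P-p}\omega\ge4j\omega$. By Lemma \ref{lmove}(ii), further moves increase this length beyond $\ell$. So $q\in O_{k+1}$.

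For $k=0$ this argument needs no condition on the position, so every $q$ near $b$ lies in $O_1$. For $k\ge1$, Lemma \ref{lfreq} shows that a cell which is not bad is reached for almost every $q\in J$. Countably many such $J$ cover $O_k$, so $O_k\setminus O_{k+1}$ is null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
It remains to prove the lower bound. Put $k=j-1$ and $t(q)=js(q)-(j-1)$. Almost every $q_*$ near $b$ lies in $O_k$ and satisfies Lemma \ref{ltypical}. Fix such a $q_*$ and a small $\epsilon>0$. Call a cell bad if its list has fewer than $q_*^{(t(q_*)-\epsilon)N}$ entries. By Lemma \ref{ltypical}, the total volume of the cubes of bad cells tends to $0$ as $N\to\infty$. So Lemma \ref{lfreq} applies for large $N$.

After $n$ moves the possible intervals are disjoint and have length $\ell\lambda^{n_0+nN}$. The probability of each is the product of the reciprocals of the lengths of the lists used. The mass distribution principle therefore gives, for almost every $q\in J$,
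$$\dim_H\uu_q^j\ge\Bigl(1-\frac{C_0}{\log(1/\epsilon)}\Bigr)\bigl(t(q_*)-\epsilon\bigr)\frac{\log q_*}{\log q}.$$
If $J$ is small, the right hand side is at least $t(q)-2\epsilon-C_0/\log(1/\epsilon)$. Countably many such intervals $J$ cover almost every base near $b$. Letting $\epsilon\to0$ along a sequence completes the proof.
\end{proof}

\end{document}
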